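# Time-uniform particle filtering and smoothing without strong mixing: a linear Gaussian counterexample and a general remedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a particle filter or smoother with a fixed number $N$ of particles stays accurate over an unlimited horizon on a non-compact state space. In general it does not. We construct a stable, correctly specified linear Gaussian model in which, for all but a vanishing fraction of the time, every particle of the bootstrap filter lies outside the ball of radius $\sqrt{2\log N}$. We then show that redrawing a vanishing fraction of the particles from a fixed distribution removes the failure. The resulting filter and backward smoother have error $O(N^{-1/2})$ uniformly in time, under a drift condition on the signal and with no requirement that the observations be informative. For the unmodified algorithms, we prove that uniform consistency is equivalent to tightness, and we obtain the rate $N^{-1/2}$ for a class containing the stochastic volatility model.

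## 1. Introduction

### 1.1 Setting

Let $(X_t,Y_t)_{t\ge0}$ be a hidden Markov model on Polish spaces $\mathbb X,\mathbb Y$ with $\sigma$-finite reference measures $dx,dy$. It has initial law $\chi$, transition kernel $M$ with density $m$, and observation density $g>0$. Put $g_t=g(\cdot,Y_t)$. Let $\phi_{s|T}$ be the law of $X_s$ given $Y_{0:T}$, and let $\eta_t=\phi_{t|t-1}$. The data are generated by the model, and $\mathbb E$ averages over both data and simulation.

Fix $x_*\in\mathbb X$ and let $\nu=m(x_*,\cdot)$. For $\varepsilon\in[0,1/2]$, let $M_\varepsilon$ have density
$$m_\varepsilon(x,x')=(1-\varepsilon)m(x,x')+\varepsilon\nu(x').$$
Starting from $\mu_0=\chi$, draw $\xi_t^1,\dots,\xi_t^N$ independently from $\mu_t$ and set
$$\eta_t^N=\frac1N\sum_i\delta_{\xi_t^i},\qquad \pi_t^N(dx)=\frac{g_t(x)\eta^N_t(dx)}{\eta_t^N(g_t)},\qquad \mu_{t+1}=\pi_t^NM_\varepsilon .$$
For $t\ge1$ we identify $\mu_t$ and $\eta_t$ with their densities. The forward filtering backward smoothing (FFBS) estimator is
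$$\phi^N_{s|T}=\pi_T^NB^N_{T-1}\cdots B^N_s,\qquad B_t^N(x',dx)=\frac{\pi_t^N(dx)\,m_\varepsilon(x,x')}{\mu_{t+1}(x')}.$$
The case $s=T$ is the filter. For $\varepsilon=0$ these are the standard bootstrap filter and FFBS smoother. For $\varepsilon>0$, each particle is redrawn from $\nu$ with probability $\varepsilon$.

### 1.2 Previous results

Under *strong mixing*, $0<\sigma_-\le m\le\sigma_+$, time-uniform bounds for the filter go back to Del Moral and Guionnet [5]. Douc, Garivier, Moulines and Olsson [7] proved time-uniform $N^{-1/2}$ bounds for FFBS under this condition and raised the question of non-compact models. Strong mixing excludes even a Gaussian autoregression. The later stability results for backward smoothers in [2, 9, 14] retain it.

Without strong mixing, the following is known for filters.

- Whiteley [17] and Douc, Moulines and Olsson [8] control the *asymptotic* variance uniformly in time. Here $N\to\infty$ is taken first.
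- Van Handel [16] proves uniform consistency in time average, without a rate, if the particle system is tight. He leaves open whether tightness holds under minimal ergodicity assumptions, and suggests that a modified algorithm might enforce it.
- Truncated filters converge uniformly when the observations are sufficiently informative [12, 15].
- Caffarel, Del Moral and de Montella [1] obtain time-uniform finite-$N$ bounds for deterministic potentials satisfying Lyapunov and monotonicity conditions uniformly in time. They also show divergence for *unstable* linear dynamics.
- Del Moral and Gerber [4] bound the maximal error up to time $T$ by $\sqrt{\log T/N}$, up to a logarithmic factor, when the likelihoods confine the state. They allow unstable signals and misspecified data. However, model-generated data meet their condition on the observations only over finite horizons.

Gerber [11] shows that, for fixed $N$, large errors occur infinitely often. That is compatible with a uniformly small expected error, which is the property studied here.

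### 1.3 Results

**Theorem 1 (the bootstrap filter can fail).** *There is a stationary, stable linear Gaussian model on $\mathbb R^7$, with positive definite state noise and observations $Y_t=X_t^{(1)}+\mathcal N(0,1)$, with the following property. There are $c,C>0$ such that, for $\varepsilon=0$, all large $N$ and all $T\ge N^C$,*
$$\frac1T\sum_{t=1}^T\mathbb P\Big(\min_i|\xi_t^i|\le\sqrt{2\log N}\Big)\le N^{-c}.$$

Let $h\ge0$ be continuous with compact support. Since $\mathbb E\phi_{t|t}h=\chi(h)$, the theorem gives
$$\lim_{N\to\infty}\ \inf_{T\ge N^C}\ \frac1T\sum_{t=1}^T\mathbb E|\phi^N_{t|t}h-\phi_{t|t}h|=\chi(h),$$
and likewise for the smoother $\phi^N_{t|T}$. Thus even time-average consistency fails, and the tightness problem of [16] has a negative answer.

The positive results use the following assumption.

**Assumption A.** There are measurable $V:\mathbb X\to[1,\infty)$ and $U:\mathbb Y\to[1,\infty)$, and constants $\rho\in(0,1)$ and $D>0$, such that the following hold with $\mathbb X_r=\{V\le r\}$.

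- **(A1)** $m$ is bounded, and is bounded away from zero on each $\mathbb X_r\times\mathbb X_r$.
- **(A2)** For every $k\ge1$, $\chi(V^k)<\infty$ and $\sup_x\int (V(x')-\rho V(x))_+^k\,m(x,x')\,dx'<\infty$.
- **(A3)** $g$ is bounded, and for every $k\ge1$ there is $C_k$ with $\int U(y)^kg(x,y)\,dy\le C_kV(x)^{C_k}$.
- **(A4)** $\int V^{-D}dx+\int U^{-D}dy<\infty$.

For example, consider Euclidean models
$$X_{t+1}=F(X_t)+Z_{t+1},\qquad Y_t=G(X_t)+Z'_t. \tag{1}$$
Suppose that $|F(x)|\le\rho|x|+C$ in some norm and that $G$ is *any* measurable function of polynomial growth. Suppose also that the noises have bounded, positive, continuous densities, and that they and $\chi$ have all moments. Then A holds with $V=1+|x|$ and $U=1+|y|$. This covers every stable linear Gaussian model with nondegenerate noises, including that of Theorem 1.

**Theorem 2 (a general remedy).** *Assume A. Let $1\le q<2$, $\theta\in(q/2,1)$ and $\varepsilon=\min(1/2,N^{-\theta})$. There is $C<\infty$ such that, for all $N$ and all measurable $h:\mathbb X\to[0,1]$,*
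$$\sup_{0\le s\le T<\infty}\Big(\mathbb E\,|\phi^N_{s|T}h-\phi_{s|T}h|^q\Big)^{1/q}\le\frac{C}{\sqrt N}. \tag{2}$$

The target in (2) is the posterior of the original model. The rate is optimal, already at $T=0$. The bound also holds for backward simulation (FFBSi) with $N$ trajectories, since this adds an $L^2$ error of at most $N^{-1/2}$.

For the unmodified algorithm we need a condition that prevents selection from overcoming the drift.

**Assumption B.** There are measurable functions $W\ge0$ on $\mathbb X$ and $\psi\ge0$ on $\mathbb Y$, and constants $\lambda,\tau\in(0,1)$ and $C$, such that $W\le CV^C$, $V$ is bounded on sublevel sets of $W$, $\int\psi(y)^\tau g(x,y)\,dy\le CV(x)^C$, and
$$g(x',y)\ge g(x,y)\quad\Longrightarrow\quad MW(x')\le\lambda W(x)+\psi(y).$$

**Theorem 3 (the unmodified algorithm).** *Assume A and let $\varepsilon=0$.*

*(a) We have $\sup_{s\le T}\sup_{0\le h\le 1}\mathbb E|\phi^N_{s|T}h-\phi_{s|T}h|\to0$ as $N\to\infty$ if and only if*
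$$\lim_{r\to\infty}\limsup_{N\to\infty}\sup_t\mathbb E\,\pi_t^N(V>r)=0.$$

*(b) If B also holds, then (2) holds for every $q\in[1,2)$.*

Section 4.3 verifies B for stable scalar linear Gaussian models and for the stochastic volatility model. To my knowledge, (2) is new for these models even for the filter. The positive results require a correctly specified model and average over the data. They are not bounds for every observation record.

Finally, using the locally optimal proposal is not a general remedy.

**Proposition 4.** *There is a stable linear Gaussian model on $\mathbb R^2$, satisfying A, in which any particle filter with proposal $p(x_t\mid x_{t-1},Y_t)$ satisfies $\liminf_t2^{-t}\min_i|\xi^i_t|>0$ almost surely, for every $N$. This includes the fully adapted filter.*

**Method.** We do not attempt to make the forgetting constants of the filter uniform over the particle cloud. We instead follow $\mu_t(X_t)$, the density that the algorithm assigns to the *true hidden state*. When this density is not too small, the next stretch of data is dominated by data from the model started at $\mu_t$. For that model the algorithm is exactly initialized, and unbiasedness gives sharp estimates on short windows. It remains to show that such times recur.

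## 2. Three lemmas

In Sections 2–4, Assumption A holds, $N$ is large, $\varepsilon\le N^{-1/2}$, and
$$n=\lceil\log^2N\rceil .$$
Small $N$ are covered by enlarging constants. Positive constants $C,c,k$ may change from line to line. They may depend on the model and on fixed exponents, but not on $N$, $\varepsilon$, $h$, time indices, or the measure $\mu$ below. We write $\|\alpha-\alpha'\|=\sup_A|\alpha(A)-\alpha'(A)|$. Note that (A1) and (A2) hold for $m_\varepsilon$ uniformly in $\varepsilon$, and that $\mathbb X_r$ has finite measure $|\mathbb X_r|$ by (A4).

Let $\mu$ be a probability with all $V$-moments. Under the *matched law* $\mathbb P^\mu$, the signal has initial law $\mu$ and kernel $M_\varepsilon$, the observation density is $g$, and the algorithm starts from $\mu_0=\mu$. In statements about $\mathbb P^\mu$, the symbols $\phi$ and $\eta$ refer to this model.

We write $L_t$ for any quantity of the form
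$$C\big(1+e^{-ct}\mu(V^k)\big).$$
By Jensen's inequality, sums, products and positive powers of such quantities are bounded by another one.

Let $\mathcal G_t=\sigma(X_{0:t},Y_{0:t},\xi_{0:t})$ and $\Theta_t=V(X_t)\vee\max_iV(\xi_t^i)$.

**Lemma 5 (moments).** *Let $k\ge1$ and $\delta>0$.*

*(a) $\mathbb E^\mu[V(X_t)^k+U(Y_t)^k]\le L_t$.*

*(b) Under the true law, $\mathbb E\Theta_t^k\le CN^\delta$ and $\mathbb E\mu_t(V^k)\le CN^\delta$. Moreover, for $u\ge1$,*
$$\mathbb E[V(X_{t+u})^k\mid\mathcal G_t]\le C(1+\rho^u\Theta_t^k),\qquad \mathbb E[\mu_{t+u}(V^k)\mid\mathcal G_t]\le C(N^\delta+\rho^u\Theta_t^k).$$

*(c) There is $r$ such that, for $a\le b$,*
$$\mathbb P^\mu\big(\#\{u\in[a,b]:X_u\notin\mathbb X_r\}>(b-a)/8\big)\le L_ae^{-c(b-a)}.$$

*Proof.* By (A2), $V(X_{t+1})\le\rho V(X_t)+\Delta$, where $\Delta\ge0$ has bounded conditional moments of every order. Similarly, $\Theta_{t+1}\le\rho\Theta_t+\Delta'$, where $\Delta'$ is a maximum of $N+1$ such variables. For every $j$, the conditional $L^j$ norm of $\Delta'$ is at most $C_jN^{1/j}$, and so is the $L^j$ norm of $\Theta_0$. Iterating and applying Minkowski's inequality gives (a) and (b). We also use (A3) and the identity $\mu_t(V^k)=\mathbb E[V(\xi_t^1)^k\mid\mathcal G_{t-1}]$.

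For (c), write $M_\varepsilon V\le\rho V+b_0$ and put $\rho_1=(1+\rho)/2$. Choose $K$ with $(1+b_0/K)\rho_1^{1/8}<1$. For large $r$,
$$M_\varepsilon(V+K)\le(1+b_0/K)\,\rho_1^{\mathbf 1\{V>r\}}\,(V+K).$$
If $J$ is the count in (c), iteration gives $\mathbb E^\mu\rho_1^{-J}\le L_a(1+b_0/K)^{b-a+1}$. Markov's inequality finishes the proof. ∎

Call a probability $\Lambda$ on $\mathbb X^{l+1}$ a *chain measure* if
$$\Lambda(dx_{0:l})=\prod_{u<l}m_\varepsilon(x_u,x_{u+1})\prod_{u\le l}\alpha_u(dx_u)$$
for some $\sigma$-finite measures $\alpha_u$. With subscripts denoting marginals, put
$$\beta_\Lambda(a,b)=\|\Lambda_{a,b}-\Lambda_a\otimes\Lambda_b\|.$$
This is also the mean distance between the conditional law of either coordinate given the other and its marginal law.

The next lemma adapts the two-copy argument of Kleptsyna and Veretennikov [13]; see also [6]. In this form it applies to both exact and particle smoothers.

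**Lemma 6 (forgetting).** *Let $\Lambda$ be a random chain measure whose mean is the law of $X_{0:l}$ under $\mathbb P^\mu$. For $a\le b\le l$, the mean of $\beta_\Lambda(a,b)$ is at most $L_ae^{-c(b-a)}$.*

*Proof.* Take $r$ from Lemma 5(c). Let $m_+$ bound $m_\varepsilon$ from above, and let $m_->0$ bound it from below on $\mathbb X_r^2$. Given two paths $x,x'$, call $u\in[a,b)$ *good* if $x_u,x_{u+1},x'_u,x'_{u+1}\in\mathbb X_r$. In $\Lambda\otimes\Lambda$, write
$$m_\varepsilon(x_u,x_{u+1})m_\varepsilon(x'_u,x'_{u+1})=m_-^2\mathbf 1\{u\text{ good}\}+\mathrm{rem}_u,\qquad \mathrm{rem}_u\ge0,$$
and expand the product over $u\in[a,b)$.

Any term containing a factor $m_-^2\mathbf 1\{u\text{ good}\}$ is invariant under exchanging the two paths after time $u$. It therefore gives $(x_a,x_b)$ and $(x_a,x_b')$ the same distribution. So $\beta_\Lambda(a,b)$ is at most the mass of the one remaining term:
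$$\beta_\Lambda(a,b)\le(\Lambda\otimes\Lambda)\big[(1-m_-^2/m_+^2)^{\#\text{good}}\big].$$
If each path is outside $\mathbb X_r$ at most $(b-a)/8$ times in $[a,b]$, then at least $(b-a)/2$ indices are good. Take means and apply Lemma 5(c). ∎

The posterior of $X_{0:l+1}$ given $Y_{0:l}$ satisfies the hypothesis of Lemma 6. For $a\le s\le l+1$, let $\zeta^\varepsilon_{a,s|l}$ be the law of $X_s$ given $(X_a,Y_{0:l})$ in the model with kernel $M_\varepsilon$. This is a function of $(X_a,Y_{a:l})$ that does not involve $\mu$. Lemma 6 gives
$$\mathbb E^\mu\|\zeta^\varepsilon_{a,s|l}-\phi_{s|l}\|\le L_ae^{-c(s-a)}, \tag{3}$$
$$\mathbb E^\mu\|\phi_{s|l}-\phi_{s|j}\|\le L_se^{-c(j-s)}\qquad(s\le j\le l). \tag{4}$$
For (4), note that the two posteriors give the same conditional law to $X_s$ given $X_j$.

Taking $\varepsilon=0$ and $\mu=\chi$ gives (3) and (4) for the true model, with constants in place of $L_a$ and $L_s$. Under the true law we also have
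$$\mathbb E\big[\|\zeta^\varepsilon_{a,s|l}-\zeta^0_{a,s|l}\|\,\big|\,\mathcal G_a\big]\le2(l+1-a)\varepsilon. \tag{5}$$
Indeed, given $X_a$, the two laws of $(X_s,Y_{a+1:l})$ differ by at most $(l+1-a)\varepsilon$. The mean distance between conditional laws is at most twice the distance between the joint laws.

**Lemma 7 (weights).** *Under $\mathbb P^\mu$, let $\mathcal D$ be $\sigma(Y_{0:l})$ or $\sigma(Y_{0:l},X_{l+1})$. For $t\le l$, let $w_t$ be the density of the law of $X_t$ given $\mathcal D$ with respect to $\eta_t$. If $p>1$, $q\ge1$ and $\alpha:=q(1-1/p)<1$, then*
$$\mathbb E^\mu\|w_t\|_{L^p(\eta_t)}^q\le L_t .$$

*Proof.* Let $f(y,x')=\int\eta_t(dx)g(x,y)m_\varepsilon(x,x')$. This is the density of $(Y_t,X_{t+1})$ given $Y_{0:t-1}$. Given $\mathcal D$ and $X_{t+1}$, the state $X_t$ has $\eta_t$-density
$$v(x)=\frac{g(x,Y_t)m_\varepsilon(x,X_{t+1})}{f(Y_t,X_{t+1})}\le\frac C{f(Y_t,X_{t+1})}.$$
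Since $\eta_t(v)=1$, we get $\|v\|_{L^p(\eta_t)}^q\le Cf(Y_t,X_{t+1})^{-\alpha}$. Also $w_t=\mathbb E^\mu[v\mid\mathcal D]$. By convexity,
$$\mathbb E^\mu\|w_t\|^q_{L^p(\eta_t)}\le C\,\mathbb E^\mu\!\int f^{1-\alpha}.$$
With $S(y,x')=(U(y)V(x'))^D$, Hölder's inequality gives
$$\int f^{1-\alpha}\le\Big(\int fS^{\alpha/(1-\alpha)}\Big)^{1-\alpha}\Big(\int S^{-1}\Big)^\alpha .$$
Now use (A4) and Lemma 5(a). ∎

## 3. Short windows under the matched law

For $h:\mathbb X\to[0,1]$ and $s\le l$, set
$$\Delta_{s,l}=\max_i\big|B_l^N\cdots B_s^Nh(\xi^i_{l+1})-\phi^N_{s|l}h\big|.$$
For every $T>l$, the measure $\phi^N_{l+1|T}$ is supported on the particles of generation $l+1$. Hence
$$|\phi^N_{s|T}h-\phi^N_{s|l}h|\le\Delta_{s,l}. \tag{6}$$

**Proposition 8.** *Let $s\le l\le5n^2$, $\gamma\in[1/2,1)$ and $q\in[1,2)$.*

*(a) $\mathbb P^\mu\big(\mu_{l+1}(X_{l+1})<\eta_{l+1}(X_{l+1})/3\big)\le L_0N^{-\gamma}$.*

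*(b) $\mathbb E^\mu|\phi^N_{s|l}h-\phi_{s|l}h|^q\le(L_s+L_0N^{-c})N^{-q/2}$.*

*(c) If $l=s+n$, then $\mathbb E^\mu\Delta_{s,l}\le L_0N^{-\gamma}$.*

*Proof.* **Step 1: a martingale decomposition.** This step follows the unnormalized backward representation of [3]. Take $\mathcal D$ as in Lemma 7, and put
$$R_t=\prod_{u<t}\frac{\eta_u^N(g_u)}{\eta_u(g_u)},\qquad \Lambda_t(dx_{0:t})=\mu_t(dx_t)\prod_{u<t}B_u^N(x_{u+1},dx_u).$$
Each $\Lambda_t$ is a chain measure. Define $\hat\Lambda_t$ and $\phi^N_{0:t|t}$ by replacing $\mu_t(dx_t)$ with $\eta_t^N(dx_t)$ and $\pi_t^N(dx_t)$, respectively. The definition of $B_t^N$ gives
$$R_{t+1}\Lambda_{t+1}(dx_{0:t+1})=R_t\hat\Lambda_t(dx_{0:t})\frac{g_t(x_t)}{\eta_t(g_t)}M_\varepsilon(x_t,dx_{t+1}). \tag{7}$$
Given $\mathcal D$ and $\xi_{0:t-1}$, the mean of $R_t\hat\Lambda_t$ is $R_t\Lambda_t$. By induction, for $t\le l+1$,
$$\mathbb E^\mu[R_t\Lambda_t\mid\mathcal D]=\phi_{0:t|t-1},\qquad \mathbb E^\mu[R_t\mu_t\mid\mathcal D]=\eta_t,\qquad \mathbb E^\mu[R_t\mid\mathcal D]=1. \tag{8}$$
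Thus Lemma 6 applies to $\Lambda_t$ under the probability $R_t\cdot\mathbb P^\mu$, and gives
$$\mathbb E^\mu[R_t\,\beta_{\Lambda_t}(s,t)]\le L_se^{-c(t-s)}\qquad(s\le t). \tag{9}$$

For a bounded function $F$ on $\mathbb X^{l+1}$, possibly depending on $\mathcal D$, define
$$Q_tF(x_{0:t})=\int F(x_{0:l})\prod_{u=t}^l\frac{g_u(x_u)}{\eta_u(g_u)}\prod_{u=t+1}^lM_\varepsilon(x_{u-1},dx_u),$$
$$f_t(x_t)=\int Q_tF(x_{0:t})\prod_{u<t}B^N_u(x_{u+1},dx_u).$$
By (7), the following sum telescopes:
$$R_{l+1}\phi^N_{0:l|l}F-\phi_{0:l|l}F=\sum_{t=0}^lR_t(\eta_t^N-\mu_t)(f_t).$$
Both $R_t$ and $f_t$ are determined by $\mathcal D$ and $\xi_{0:t-1}$. The summands therefore remain martingale differences after multiplication by $\mathbf 1\{R_t\le2\}$. It follows that
$$\mathbb E^\mu\Big[|R_{l+1}\phi^N_{0:l|l}F-\phi_{0:l|l}F|^2;\ \max_{t\le l}R_t\le2\ \Big|\ \mathcal D\Big]\le\frac2N\sum_{t=0}^l\sigma_t^2, \tag{10}$$
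where $\sigma_t^2=\mathbb E^\mu[R_t\mu_t(f_t^2)\mid\mathcal D]$.

**Step 2: proof of (a) and (c).** For $F=1$ and $\mathcal D=\sigma(Y_{0:l})$, Bayes' formula gives $f_t=w_t$. By (8), $\sigma_t=\|w_t\|_{L^2(\eta_t)}$. Let
$$E_l=\{|R_t-1|\le1/2\text{ for all }t\le l+1\}.$$
Split $E_l^c$ according to the first violation and apply (10) at the corresponding horizon. Then use $1\wedge\sum z_i\le\sum z_i^\gamma$ and Lemma 7 with exponents $(2,2\gamma)$. This gives $\mathbb P^\mu(E_l^c)\le L_0n^4N^{-\gamma}$. Since $\gamma<1$ is arbitrary, the factor $n^4$ can be dropped:
$$\mathbb P^\mu(E_l^c)\le L_0N^{-\gamma}. \tag{11}$$

Next take $\mathcal D=\sigma(Y_{0:l},X_{l+1})$ and $F=m_\varepsilon(x_l,X_{l+1})/\eta_{l+1}(X_{l+1})$. Again $f_t=w_t$, and now
$$\phi_{0:l|l}F=1,\qquad \phi^N_{0:l|l}F=\frac{\mu_{l+1}(X_{l+1})}{\eta_{l+1}(X_{l+1})}.$$
On $E_l$, the event in (a) forces $R_{l+1}\phi^N_{0:l|l}F<1/2$. The same use of (10) and Lemma 7 proves (a).

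For (c), bound the maximum in $\Delta_{s,l}$ by the sum. Its mean given $Y_{0:l}$ and $\xi_{0:l}$ is then at most $N\beta_{\Lambda_{l+1}}(s,l+1)$. Since $R_{l+1}\ge1/2$ on $E_l$, (9) and (11) give
$$\mathbb E^\mu\Delta_{s,l}\le L_0N^{-\gamma}+L_0Ne^{-cn}\le L_0N^{-\gamma}.$$

**Step 3: a crude error bound.** Work at a horizon $j\in[s,l]$, with $\mathcal D=\sigma(Y_{0:j})$. If $|F|\le1$, then $|f_t|\le w_t$. So (10) and Lemma 7 give
$$\mathbb E^\mu\big[|R_{j+1}\phi^N_{0:j|j}F-\phi_{0:j|j}F|;E_j\big]\le L_0N^{-1/3}.$$
Taking $F=1$ and using $\mathbb E^\mu R_{j+1}=1$, we get
$$\mathbb E^\mu[R_{j+1};E_j^c]=\mathbb P^\mu(E_j^c)+\mathbb E^\mu[1-R_{j+1};E_j]\le L_0N^{-1/3}.$$
Taking $F=h(x_s)-\phi_{s|j}h$ now yields
$$\mathbb E^\mu\big[R_{j+1}|\phi^N_{s|j}h-\phi_{s|j}h|\big]\le L_0N^{-1/3}. \tag{12}$$

**Step 4: proof of (b).** Take $\mathcal D=\sigma(Y_{0:l})$ and $F=\bar h(x_s)$, where $\bar h=h-\phi_{s|l}h$. Then $f_t=w_tH_t$, where $|H_t|\le1$ and
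$$H_t(x)=\begin{cases}\mathbb E^\mu[\bar h(X_s)\mid X_t=x,\mathcal D],&t\le s,\\ B^N_{t-1}\cdots B^N_s\bar h(x),&t>s.\end{cases}$$
Put $A_t=\mathbb E^\mu[R_t\mu_t((1\wedge w_t)|H_t|)\mid\mathcal D]\le1$. We claim that
$$\mathbb E^\mu A_t\le L_{s\wedge t}e^{-c|t-s|}+L_0N^{-1/3}. \tag{13}$$

For $t\le s$, (8) gives $A_t\le\eta_t(w_t|H_t|)\le\beta_{\phi_{0:l|l}}(t,s)$, and Lemma 6 applies. For $t>s$, the marginal of $\Lambda_t$ at time $s$ is $\phi^N_{s|t-1}$. Hence
$$\mu_t|H_t|\le\beta_{\Lambda_t}(s,t)+|\phi^N_{s|t-1}h-\phi_{s|t-1}h|+\|\phi_{s|t-1}-\phi_{s|l}\|.$$
Multiply by $R_t$ and take expectations. The three terms are bounded by (9), by (12), and by (8) together with (4). This proves (13).

Choose $q'\in(q,2)$ and then $p>2$ with $q'(1-1/p)<1$. By (8), $\mathbb E^\mu[R_t\mu_t(\cdot)\mid\mathcal D]$ is integration against a probability whose spatial marginal is $\eta_t$. Write $w_t=(1\vee w_t)(1\wedge w_t)$ and apply Hölder's inequality to this probability:
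$$\sigma_t\le\big(1+\|w_t\|_{L^p(\eta_t)}\big)A_t^{1/2-1/p}.$$
A second application of Hölder's inequality, with Lemma 7 for $(p,q')$, gives $\|\sigma_t\|_{L^q(\mathbb P^\mu)}\le L_t(\mathbb E^\mu A_t)^c$. Summing with (13),
$$\sum_{t\le l}\|\sigma_t\|_{L^q(\mathbb P^\mu)}\le L_s+L_0N^{-c}.$$
On $E_l$ we have $R_{l+1}\ge1/2$, so (10) bounds the contribution of $E_l$ as required. The contribution of $E_l^c$ is bounded by (11) with $\gamma>q/2$. ∎

## 4. The infinite horizon

We return to the true law. Unless marked otherwise, $\phi$ and $\eta$ now refer to the true model.

### 4.1 Reduction to a recurrence estimate

Let $a\ge1$ and $a\le b\le a+6n^2$. Let $\Psi\ge0$ be a function of $(X,Y,\xi)_{a:b}$. For $K>0$,
$$\mathbb E[\Psi;\ \mu_a(X_a)\ge1/K\mid\mathcal G_{a-1}]\le CK\,\mathbb E^{\mu_a}\Psi, \tag{14}$$
$$\mathbb E[\Psi;\ \mu_a(X_a)\ge\eta_a(X_a)/K\mid Y_{0:a-1},\xi_{0:a-1}]\le2K\,\mathbb E^{\mu_a}\Psi, \tag{15}$$
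where time is shifted by $a$ on the right.

To see this, note that under either conditioning $\xi_a\sim\mu_a^{\otimes N}$, independently of $X_a$. The density of $X_a$ is $m(X_{a-1},\cdot)\le C$ in (14) and $\eta_a$ in (15). Later signal transitions satisfy $m\le m_\varepsilon/(1-\varepsilon)$, and $(1-\varepsilon)^{-6n^2}\le2$. The observation and particle transitions are the same under both laws.

We also use two elementary bounds for probability densities:
$$\int_{\{f>2f'\}}f\le2\|f-f'\|,\qquad\int_{\{f>2f'\}}f'\le\|f-f'\|. \tag{16}$$

**Lemma 9.** *Let $a\ge1$, $a+n\le b\le a+3n^2$ and $\gamma\in[1/2,1)$. Let $\zeta=\zeta^0_{a,b|b-1}$. Then*
$$\mathbb P\big(\mu_a(X_a)\ge1/K,\ \mu_b(X_b)<\zeta(X_b)/12\ \big|\ \mathcal G_{a-1}\big)\le CK\mu_a(V^k)N^{-\gamma}+12n^2\varepsilon .$$

*Proof.* Write $\zeta^\varepsilon=\zeta^\varepsilon_{a,b|b-1}$. Let $\tilde\eta_b$ be the predictor of the matched model started from $\mu_a$ at time $a$. Under that model, $X_b$ has conditional density $\zeta^\varepsilon$ given $(X_a,Y_{a:b-1})$. Proposition 8(a), (3) and (16) show that
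$$\mu_b(X_b)\ge\tilde\eta_b(X_b)/3\ge\zeta^\varepsilon(X_b)/6$$
outside an event of $\mathbb P^{\mu_a}$-probability at most $C\mu_a(V^k)N^{-\gamma}$. Transfer this to the true law by (14). Under the true law, (5) and (16) bound the conditional probability of $\zeta^\varepsilon(X_b)<\zeta(X_b)/2$ by $12n^2\varepsilon$. ∎

Define
$$p_N=\sup_{t\ge1}\mathbb P\big(\mu_u(X_u)<1/n\text{ for all }u\in[t,t+2n^2]\big).$$

**Proposition 10.** *Let $q\in[1,2)$ and $\varepsilon\le N^{-\theta}$, with $\theta>q/2$. For all $s\le T$ and $h:\mathbb X\to[0,1]$,*
$$\mathbb E|\phi^N_{s|T}h-\phi_{s|T}h|^q\le C(N^{-q/2}+p_N).$$

*Proof.* We first show that, for $b>3n^2$,
$$\mathbb P\big(\mu_b(X_b)<\eta_b(X_b)/24\big)\le p_N+CN^{-q/2}. \tag{17}$$
Outside an event of probability at most $p_N$, some $a\in[b-3n^2,b-n^2]$ has $\mu_a(X_a)\ge1/n$. For each $a$ in this interval, apply Lemma 9 with $K=n$. By (3) and (16), we also have
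$$\mathbb P\big(\eta_b(X_b)>2\zeta^0_{a,b|b-1}(X_b)\big)\le Ce^{-cn}.$$
A union bound and Lemma 5(b) bound the left side of (17) by
$$p_N+Cn^2\big(nN^{\delta-\gamma}+n^2\varepsilon+e^{-cn}\big).$$
Choosing $\gamma-\delta>q/2$ proves (17).

Put $l=T\wedge(s+n)$. Let $\Delta=\Delta_{s,l}$ if $l<T$, and $\Delta=0$ otherwise. By (6) and (4),
$$|\phi^N_{s|T}h-\phi^N_{s|l}h|\le\Delta,\qquad\mathbb E\|\phi_{s|T}-\phi_{s|l}\|\le Ce^{-cn}.$$
All the differences considered are at most one, so first-moment bounds also bound $q$th moments.

*Case 1: $b:=s-n>3n^2$.* The variable
$$\Psi=\Delta^q+|\phi^N_{s|l}h-\zeta^\varepsilon_{b,s|l}h|^q\le2$$
depends only on the window $[b,l+1]$. Shifting time by $b$ turns $s$ into $n$. Proposition 8(b,c) and (3) therefore give
$$\mathbb E^{\mu}\Psi\le C\big(1+\mu(V^k)N^{-c}\big)N^{-q/2}.$$
Apply (15) at time $b$ with $K=24$, then (17), then Lemma 5(b) with $\delta<c$. We obtain $\mathbb E\Psi\le C(N^{-q/2}+p_N)$. Finally, (3) and (5) give
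$$\mathbb E\|\zeta^\varepsilon_{b,s|l}-\phi_{s|l}\|\le C(n\varepsilon+e^{-cn})\le CN^{-q/2}.$$

*Case 2: $s-n\le3n^2$.* Now $l\le5n^2$, and $\mathbb P\le2\mathbb P^\chi$ on $\mathcal G_{l+1}$. Proposition 8(b,c) applies directly. By the argument for (5), the mean distance between the matched and true posteriors is at most $Cn^2\varepsilon\le CN^{-q/2}$. ∎

Case 2 does not involve $p_N$. So under A alone, the bootstrap algorithm satisfies
$$\sup_{s\le T}\limsup_{N\to\infty}\sqrt N\,\mathbb E|\phi^N_{s|T}h-\phi_{s|T}h|<\infty .$$
This includes the model of Theorem 1. A time-uniform bound on the asymptotic error therefore does not imply stability at fixed $N$.

### 4.2 Proofs of Theorems 2 and 3

For Theorems 2 and 3(b), it suffices to prove that
$$\mathbb P\big(\mu_{t+2n}(X_{t+2n})\ge1/n\mid\mathcal G_t\big)\ge c\qquad\text{on }\{\Theta_t\le N\}. \tag{18}$$
Indeed, $n$ successive applications of (18), together with Lemma 5(b), give
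$$p_N\le(1-c)^n+n\sup_t\mathbb P(\Theta_t>N)\le C/N,$$
and Proposition 10 gives (2). In the two proofs of (18), we condition on $\mathcal G_t$, assume $\Theta_t\le N$, and put $a=t+n$ and $b=t+2n$.

*Proof of Theorem 2.* By Lemma 5(b), $\mathbb E\mu_a(V^k)\le CN^\delta$, and there is a constant $r$ such that $X_a,X_b\in\mathbb X_r$ with probability at least $3/4$. If $X_a\in\mathbb X_r$, then
$$\mu_a(X_a)\ge\varepsilon\nu(X_a)\ge cN^{-\theta}.$$
Apply Lemma 9 with $K=N^\theta/c$ and $\gamma-\delta>\theta$. It shows that the event $\{X_a\in\mathbb X_r,\ \mu_b(X_b)<\zeta(X_b)/12\}$ has probability $o(1)$. Since $\zeta$ is a conditional density of $X_b$,
$$\mathbb P\big(X_b\in\mathbb X_r,\ \zeta(X_b)<12/n\big)\le12|\mathbb X_r|/n=o(1).$$
Thus (18) holds with $c=1/2$. ∎

*Proof of Theorem 3(b).* We use Chebyshev's sum inequality; a related monotonicity condition appears in [1]. Set
$$z_i=\max\{MW(\xi_u^j):g_u(\xi^j_u)\ge g_u(\xi_u^i)\}.$$
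By B, $MW(\xi^i_u)\le z_i\le\lambda W(\xi_u^i)+\psi(Y_u)$. The $z_i$ are ordered oppositely to the weights, so their weighted mean is at most their unweighted mean. Hence
$$\mu_{u+1}(W)=\pi_u^N(MW)\le\lambda\eta_u^N(W)+\psi(Y_u).$$
For $u>t$, subadditivity of $z\mapsto z^\tau$, Jensen's inequality and Lemma 5(b) give
$$\mathbb E[\mu_{u+1}(W)^\tau]\le\lambda^\tau\,\mathbb E[\mu_u(W)^\tau]+C(1+\rho^{u-t}N^C).$$
Since $\mu_{t+1}(W)\le CN^C$, it follows that $\mathbb E[\mu_b(W)^\tau]\le C$.

So there is a constant $r$ such that, with probability at least $1/2$, both $\mu_b(\mathbb X_r)\ge1/2$ and $X_{b-1}\in\mathbb X_r$. On this $\mathcal G_{b-1}$-measurable event, the set $\{x\in\mathbb X_r:\mu_b(x)\ge1/n\}$ has $\mu_b$-mass at least $1/2-|\mathbb X_r|/n\ge1/4$. Its reference measure is therefore at least $1/(4\sup m)$. By (A1), $X_b$ falls in it with conditional probability at least $c$. This proves (18). ∎

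*Proof of Theorem 3(a).* For necessity, take $s=T$ and $h=\mathbf 1\{V>r\}$, and use $\sup_t\mathbb EV(X_t)<\infty$.

Conversely, if $\pi_{t-1}^N(\mathbb X_r)\ge1/2$ and $X_t\in\mathbb X_r$, then $\mu_t(X_t)\ge\frac12\inf_{\mathbb X_r^2}m>0$. Thus
$$\limsup_Np_N\le2\limsup_N\sup_t\mathbb E\pi_t^N(V>r)+C/r.$$
Let $r\to\infty$ and apply Proposition 10. ∎

### 4.3 Examples for Assumption B

**Direct observations.** In (1), let $G(x)=x$. Suppose the observation noise density is a strictly decreasing function of the norm in which $F$ contracts. Then $g(x',y)\ge g(x,y)$ implies $|x'|\le|x|+2|y|$. So B holds with $W=|x|$ and $\psi=2|y|+C$. After rescaling $Y$, this includes all nondegenerate stable scalar linear Gaussian models.

**Stochastic volatility.** Let $X_{t+1}=aX_t+\sigma Z_{t+1}$ and $Y_t=e^{X_t/2}Z_t'$, with $0\le a<1$, $\sigma>0$, standard Gaussian noises and Gaussian $\chi$. Replacing the observation by $y=\log Y_t^2$ changes neither the posterior nor the algorithm. Then
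$$g(x,y)=(2\pi)^{-1/2}e^{(y-J(x,y))/2},\qquad J(x,y)=x+e^{y-x}.$$
Assumption A holds with $V=e^{|x|}$ and $U=1+|y|$. For (A2), Young's inequality gives $V(X_{t+1})\le aV(X_t)+e^{\sigma|Z_{t+1}|/(1-a)}$.

Choose $\lambda\in(a,1)$ and $\alpha>1$ with $a\alpha<1$, and let $W(x)=x_++e^{-\alpha x}$. Young's inequality gives
$$MW(x)\le ax_++Ce^{-a\alpha x}+C\le\lambda J(x,y)+Ce^{C|y|},\qquad J(x,y)\le W(x)+Ce^{C|y|}.$$
The inequality $g(x',y)\ge g(x,y)$ means $J(x',y)\le J(x,y)$. So the implication in B holds with $\psi=Ce^{C|y|}$. The moment condition on $\psi$ holds for small $\tau$.

## 5. The counterexamples

Auxiliary notation in this section is independent of the preceding sections.

The mechanism behind Theorem 1 is a self-sustained oscillation, like those familiar from relay feedback in control theory. When all particles lie far to one side of the observation, resampling keeps only those whose latest noise pushed hardest towards it. We design the dynamics so that these pushes later amplify a slowly damped oscillation. A rare excursion of the signal starts the oscillation, and stopping it requires a much rarer event.

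### 5.1 The model

Let $\kappa=\sec^5(\pi/5)>1$. The polynomial $(1-z\tan(\pi/5))^5$ equals $-\kappa$ at $z=\pm i$. It can therefore be written as $-\kappa+(1+z^2)Q(z)$, with $Q$ a real cubic. For $r\in[1/2,1)$, put
$$P(z)=-\kappa+(1+rz^2)Q(z),\qquad A(z)=(1+rz^2)P(z)=1+\sum_{j=1}^7c_jz^j.$$
Then
$$\frac\kappa{A(z)}=-\frac1{1+rz^2}+\frac{Q(z)}{P(z)}. \tag{19}$$
Since $\cot(\pi/5)>1$, for $r$ near $1$ the polynomial $P$ is bounded away from zero on a fixed disc of radius greater than one. We consider only such $r$. The Taylor coefficients of $Q/P$ then decay geometrically, uniformly in $r$.

Let $F$ be the companion matrix, defined by $(Fx)^{(1)}=-\sum_jc_jx^{(j)}$ and $(Fx)^{(j+1)}=x^{(j)}$. Its eigenvalues are the reciprocals of the zeros of $A$, so it is stable. The model is the stationary solution of
$$X_t=FX_{t-1}+Z_te_1+\sigma Z_t',\qquad Y_t=X_t^{(1)}+Z_t'',$$
where $Z_t,Z_t''\in\mathbb R$ and $Z'_t\in\mathbb R^7$ are independent standard Gaussians, and $0<\sigma\le1$. The proof also works for $\sigma=0$, which is an AR(7) process observed in white noise.

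We will choose an exponent $K$, then $r$, then $\sigma$. A constant is called *absolute* if it depends on none of these. Finally $N$ is taken large. Put $\ell=\sqrt{2\log N}$.

### 5.2 Ancestral lines

A *line* at time $t$ is a particle of generation $t$ together with its ancestors. A particle, or its line, is *selected* if it has a child.

Along a line, let $S_u=\xi_u^{(1)}$ be the first coordinate. Extend this by $S_{-j}=\xi_0^{(j+1)}$ for $1\le j\le6$ and $S_u=0$ for $u<-6$. Let $\mathsf L$ be the lag operator, and let $s_u$ be the periodic sequence of signs $+,+,-,-,\dots$ Define
$$D=A(\mathsf L)S,\qquad f=(Q/P)(\mathsf L)D,\qquad\alpha_u=-s_u(P(\mathsf L)S)_u.$$
Since $s_{u-2}=-s_u$, these definitions and (19) give
$$\alpha_u=r\alpha_{u-2}-s_uD_u,\qquad\kappa s_uS_u=\alpha_u+s_uf_u. \tag{20}$$

Let $Z,Z'$ denote the noises used along the line. For $u\ge1$ and $0\le j\le6$, the state equation shows that
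$$|D_u-Z_u|+|\xi_u^{(j+1)}-S_{u-j}|\le C\sigma\sum_{v=1\vee(u-6)}^u|Z_v'|, \tag{21}$$
with $C$ absolute.

Fix an absolute $\delta>0$ with $(1+\sum_j|c_j|)\delta\le1/4$. For $K\ge1$ put $B_K=C_0K$, where $C_0\ge2/\delta$ is a large absolute constant. Call generation $u$ *$K$-regular* if the following hold.

- **(R1)** Every line at time $u$ has $|D_u|+|f_u|\le B_K\ell$, and $|\xi_u^{(j+1)}-S_{u-j}|\le\ell$ for $0\le j\le6$.
- **(R2)** Some line at time $u$ has $s_uD_u\le-3\ell/4$.
- **(R3)** Every selected particle has $(S_u-Y_u)^2\le\min_i(S_u^i-Y_u)^2+(K+2)\ell^2$.

**Lemma 11.** *If $\sigma$ is small enough in terms of $K$, $N$ is large and $u\ge N/2$, then generation $u$ fails to be $K$-regular with probability at most $CN^{-K}$. This also holds conditionally on $X_0$ and all signal and observation noises.*

*Proof.* Generation $u-j\ge1$ uses $8N$ standard Gaussians. The probability that one exceeds $\sqrt{K+1+j}\,\ell$ in absolute value is at most $16N^{-K-j}$. Sum over $j$. Also, $\max_i|\xi_0^i|\le N$ outside an event of probability at most $N^{-K}$. Off these events, (21) and the geometric decay of the coefficients of $Q/P$ give (R1), whatever the ancestry. For small $\sigma$ they also give $|D_u-Z_u|\le\ell/20$.

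The probability that no particle has $s_uZ_u\le-4\ell/5$ is at most $\exp(-N^{1/3})$. This gives (R2).

A particle violating the inequality in (R3) has normalized weight at most $N^{-K-2}$. The expected total number of children of such particles is at most $N^{-K}$. ∎

The last step uses only that resampling is unbiased. Theorem 1 therefore also holds for systematic, stratified and residual resampling.

Let $a_u$ be the minimum of $\alpha_u/\ell$ over the selected lines at time $u$. Ancestors are always selected. So if generation $u$ is $K$-regular, (20) gives
$$a_u\ge ra_{u-2}-B_K,\qquad\kappa s_uS_u^i\ge(ra_{u-2}-B_K)\ell\quad\text{for all }i. \tag{22}$$
Call generation $u$ *$K$-separated* if $s_u(S^i_u-Y_u)\ge B_K\ell$ for all $i$. Put
$$\Gamma=\frac1{4(1-r)}.$$

**Lemma 12.** *If generations $u-7,\dots,u$ are $K$-regular and $K$-separated, then*
$$a_u\ge ra_{u-2}+\tfrac12\ge\min(a_{u-2},\Gamma)+\tfrac14.$$

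*Proof.* In each of these generations $v$, separation and (R3) show that every selected particle satisfies
$$s_vS_v\le\min_is_vS_v^i+\frac{(K+2)\ell}{2B_K}\le\min_is_vS_v^i+\delta\ell.$$
Hence the quantities $S_u-D_u=-\sum_jc_jS_{u-j}$ of any two lines at time $u$ differ by at most $\sum_j|c_j|\,\delta\ell$. Comparing a selected line with the line in (R2) gives
$$s_uD_u\le-\tfrac34\ell+\Big(1+\sum_j|c_j|\Big)\delta\ell\le-\tfrac12\ell.$$
The first inequality now follows from (20), and the second from $(1-r)\Gamma=1/4$. ∎

Define the *trap* and the event of interest by
$$\mathcal T_t=\{a_v\ge\Gamma\text{ for }t-8\le v\le t\},\qquad\mathcal C_t=\{\min_i|\xi_t^i|\le\ell\}.$$

### 5.3 Leaving and entering the trap

**Lemma 13 (leaving).** *Fix $K\ge1$. For $r$ close enough to $1$, $\sigma$ small enough, $N$ large and $t\ge N$,*
$$\mathbb P(\mathcal T_t\setminus\mathcal T_{t+1})\le CN^{-K}.$$

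*Proof.* By (19), the squared coefficients of $1/A$ sum to at most $C\Gamma$. For the true signal, $A(\mathsf L)X^{(1)}$ is a moving average of the noises with bounded order and coefficients. Hence $\operatorname{Var}Y_v\le C\Gamma$, with $C$ absolute. For $r$ close to $1$ it follows that
$$\mathbb P(\kappa|Y_v|>\Gamma\ell/4)\le2e^{-c\Gamma\ell^2}\le2N^{-K}.$$

Suppose that $\mathcal T_t$ holds, that generations $v=t-6,\dots,t+1$ are $K$-regular, and that $\kappa|Y_v|\le\Gamma\ell/4$ for these $v$. By (22),
$$\kappa s_v(S_v^i-Y_v)\ge(\Gamma/4-B_K)\ell.$$
These generations are therefore $K$-separated once $\Gamma\ge4(1+\kappa)B_K$. Lemma 12 gives $a_{t+1}\ge\Gamma$. Lemma 11 bounds the remaining exceptional probability. ∎

The exponent in the next lemma does not depend on $r$. This is what makes entry more likely than exit.

**Lemma 14 (entering).** *There is an absolute constant $E>0$ with the following property. For $r$ close enough to $1$ and $\sigma$ small enough, there are $k$ and $c>0$ such that, for $N$ large and $t\ge N$,*
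$$\mathbb P(\mathcal T_{t+k}\setminus\mathcal T_t)\ge N^{-E}\big(\mathbb P(\mathcal C_t)-N^{-c}\big).$$

*Proof.* Write $B=B_1$. In this proof, "regular" and "separated" refer to $K=1$.

*The starting configuration.* Let
$$\mathcal O_t=\{|Y_u|\le\ell\text{ for }t-6\le u\le t\}\cap\{|F^jX_t|\le\ell/2\text{ for all }j\ge0\}.$$
By stationarity and Gaussian tails, $\mathbb P(\mathcal O_t^c)\le N^{-c}$ for some $c>0$ depending on the model.

Suppose that $\mathcal C_t\cap\mathcal O_t$ holds and that generations $t-6,\dots,t$ are regular. By (R1), some line has $|S_u|\le2\ell$ at all these times. By (R3), all particles selected at these times have $|S_u|\le5\ell$. Since $P$ has degree five,
$$|a_{t-1}|,\ |a_t|\le C_1 \tag{23}$$
for an absolute $C_1$. Define the absolute constants
$$C_2=C_1+4B,\quad C_3=2\big(B+\kappa(B+1)\big),\quad J=2(C_2+2B+1),\quad k_0=9+8(C_2+C_3).$$
Take $r$ so close to $1$ that $r^{k_0}\ge1/2$ and $\Gamma>\max(C_1,C_3)$. Then (23) excludes $\mathcal T_t$. Set $k=\lceil15+8(C_2+\Gamma)\rceil$.

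*An excursion of the signal.* Put $y_u=0$ for $u\le t$, and
$$y_u=-J\,s_u\,r^{\lfloor(u-t-1)/2\rfloor}\,\ell\qquad(u>t).$$
The sequence $(1+r\mathsf L^2)y$ vanishes except at $t+1$ and $t+2$. Hence $\sum_u(A(\mathsf L)y)_u^2\le C\ell^2$, with $C$ absolute.

Let $\mathcal E_t$ be the event that the true noises satisfy
$$|Z_u-(A(\mathsf L)y)_u|\le1,\quad|Z_u'|\le1,\quad|Z_u''|\le1\qquad(t<u\le t+k).$$
It is independent of $\mathcal C_t\cap\mathcal O_t$. Its probability is at least $c(k)e^{-C\ell^2}$, which exceeds $N^{-E}$ for large $N$, with $E$ absolute. On $\mathcal E_t\cap\mathcal O_t$, linearity gives, for large $N$,
$$|Y_u-y_u|\le\ell/2+O(1)\le\ell\qquad(t<u\le t+k).$$

*The response of the particles.* Suppose that $\mathcal C_t\cap\mathcal O_t\cap\mathcal E_t$ holds and that generations $t-6,\dots,t+k$ are regular. We show by induction on $u\in(t,t+k]$ that generation $u$ is separated and that
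$$a_u\ge\min\Big(\Gamma,\ -C_2+\frac{(u-t-7)_+}8\Big). \tag{24}$$
By (23), inequality (24) holds at $u=t-1$ and $u=t$.

First consider separation. If $u\le t+k_0$, then $a_{u-2}\ge-C_2$, so (22) gives $s_uS_u^i\ge-(C_2+B)\ell$. Meanwhile
$$s_uY_u\le(1-J/2)\ell=-(C_2+2B)\ell.$$
If $u>t+k_0$, then $a_{u-2}\ge C_3$, so (22) gives $s_uS_u^i\ge(B+1)\ell$, while $s_uY_u\le\ell$. In both cases generation $u$ is separated.

For $u\le t+7$, (24) follows from (23) and at most four applications of (22). For $u\ge t+8$, it follows from Lemma 12 and the induction hypothesis.

By the choice of $k$, (24) implies $\mathcal T_{t+k}$. Applying Lemma 11 conditionally on $\mathcal E_t$, we conclude that
$$\mathbb P(\mathcal T_{t+k}\setminus\mathcal T_t)\ge\mathbb P(\mathcal E_t)\big(\mathbb P(\mathcal C_t)-N^{-c}-Ck/N\big)_+ .$$
Decreasing $c$ gives the claim. ∎

**Proof of Theorem 1.** Take $E$ from Lemma 14 and put $K=E+1$. Choose $r$ and then $\sigma>0$ so that Lemmas 13 and 14 both apply. For $t\ge N$,
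$$\mathbb P(\mathcal T_{t+k})-\mathbb P(\mathcal T_t)\ge N^{-E}\big(\mathbb P(\mathcal C_t)-N^{-c}\big)-CkN^{-E-1}.$$
The left side, summed over $N\le t\le T$, is at most $k$. Therefore
$$\frac1T\sum_{t=1}^T\mathbb P(\mathcal C_t)\le\frac{N+kN^E}T+N^{-c}+\frac{Ck}N.$$
For $T\ge N^{E+2}$ and large $N$, the right side is at most $N^{-c'}$ for some $c'>0$. ∎

### 5.4 Proof of Proposition 4

With independent standard Gaussian noises, let $X_t=(S_t,R_t)$ be the stationary solution of
$$S_t=4R_{t-1}-Z_t,\qquad R_t=Z_t+Z_t',\qquad Y_t=S_t+Z_t''.$$
The transition matrix is nilpotent and the state noise is nondegenerate, so A holds.

Under the proposal $p(x_t\mid x_{t-1},Y_t)$, a particle whose parent has second coordinate $R$ receives the second coordinate
$$R_t^i=2R-Y_t/2+\omega_t^i,$$
where the $\omega_t^i$ are independent $\mathcal N(0,3/2)$ variables. Put $d_t=\min_i|R_t^i|$ and $G_t=|Y_t|/2+\max_i|\omega_t^i|$. Whatever parents are selected,
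$$d_t\ge2d_{t-1}-G_t.$$

The sum $\Sigma_t=\sum_{j\ge1}2^{-j}G_{t+j}$ is independent of the history up to time $t-1$. It has finite mean, and its law does not depend on $t$. Choose $K$ with $\mathbb P(\Sigma_t\le K)\ge1/2$.

Condition on that history, the whole signal and data, the parents of generation $t$, and the later proposal noises. The $\omega_t^i$ remain independent Gaussians, so $d_t\ge K+1$ has conditional probability at least some $c(N)>0$. If $\Sigma_t\le K$ and $d_t\ge K+1$, then $d_{t+j}\ge2^j$ for all $j$.

Thus the event $\{\liminf_u2^{-u}d_u>0\}$ has conditional probability at least $c(N)/2$ given the history up to any time. By Lévy's zero–one law, it has probability one. ∎
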